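\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Sd}{\mathcal{S}(d)}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathbf{n}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{ex}[defi]{Example}
\newtheorem{re}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\numberwithin{equation}{section}

\title[Singularities of generic polynomial mappings]{Counting singularities of generic polynomial mappings of arbitrary degrees}
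\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14R99, 14N10, 32S20}

\begin{document}

\begin{abstract}
Let $X$ be any smooth affine variety. We show that the number of isolated multisingularities of a given type of a generic polynomial mapping $X\to\C^m$ of degrees $d_1,\dots,d_m$ is given by finitely many formulas, built from polynomials in the $d_i$ and greatest common divisors of such polynomials. We find closed formulas, valid for all degrees, for mappings of an arbitrary smooth affine surface to $\C^2$ and for mappings $\C^3\to\C^3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\C^N$ be a smooth irreducible affine variety and let $F=(f_1,\dots,f_m)\colon X\to\C^m$ be a generic polynomial mapping with $\deg f_i\le d_i$. Some singularities and multisingularities of $F$ occur only at isolated points, and one would like to know how many there are. Farnik, Jelonek and Ruas \cite{fjr} solved this problem when $m=2$ and $X$ is the plane or the complex sphere. They found the number $c_X(d_1,d_2)$ of cusps, the number $d_X(d_1,d_2)$ of nodes and the topology of the critical curve. The number of nodes involves $\gcd(d_1,d_2)$.

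In higher dimensions the known counts of multisingularities require arithmetic restrictions. The same authors \cite{fjr2} treated mappings $\C^3\to\C^3$ with $\gcd(d_i,d_j)\le2$ and $\gcd(d_1,d_2,d_3)=1$. They announced that their formula for swallowtails holds for all degrees, and that the two other numbers depend on $\gcd(d_1,d_2,d_3)$. Grulha, Pissolato and Ruas \cite{gpr} treated $\C^4\to\C^4$ under analogous restrictions. Both papers apply Thom polynomials (see \cite{kaz}) to the leading homogeneous part of $F$, which has to be finitely determined. For mappings of surfaces defined by Newton polytopes see El Hilany and Rose \cite{er}, and Esterov, Vladimirov and Yuran \cite{evy}.

In this paper we remove the restrictions on the variety, the dimensions and the degrees. Theorem \ref{main} says that for every $X$, every $m$ and every isolated multisingularity type, the number in question has the form
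\begin{equation}\label{gcdpol}
\sum_{j=1}^{q}P_j(d)\,\gcd\bigl(Q_{j1}(d),\dots,Q_{jk_j}(d)\bigr),\qquad P_j\in\mathbb{Q}[d],\quad Q_{ji}\in\Z[d],
\end{equation}
as soon as all the $d_i$ are at least the length of the multisingularity. The same holds when some degrees are fixed at arbitrary values, so finitely many such formulas cover all $d=(d_1,\dots,d_m)$. They come from an exact expression of the count as a sum of Chern numbers indexed by roots of unity.

In two cases we obtain one closed formula for all $d_i\ge1$. Theorems \ref{cusps} and \ref{nodes} give $c_X$, $d_X$ and the topology of the critical curve for \emph{every} smooth affine surface, with no assumption at infinity. Theorem \ref{three} counts swallowtails, cusp-folds and triple folds for every threefold whose closure is smooth and transversal to the hyperplane at infinity, in particular for $\C^3$. The number of triple folds turns out to involve $\gcd(d_1,d_2,d_3-1)$. It is not a polynomial in the degrees and the greatest common divisors of their subsets, so the form \eqref{gcdpol} cannot be simplified in this way.

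For $m\ge4$ we evaluate the Chern numbers only in one family of examples. In general we also do not claim that the formula for large degrees agrees with the formulas for small ones.

Several ideas are borrowed. Multisingularities are described by subsets of Hilbert schemes as in Ohmoto \cite{ohm}. Inclusion--exclusion over set partitions was used for tautological integrals by Li \cite{li} and Rennemo \cite{ren}; here the partitions are decorated with roots of unity. Lemma \ref{envelope} uses the idea of Teissier's key lemma on polar curves \cite{tei}, and Lemma \ref{stable} adapts an argument of Mather \cite{mat}. Section \ref{s6} follows the classical treatment of singular surfaces in $\PP^3$ (cf.\ \cite{pie}), with new terms at infinity.

Section \ref{s2} contains the general theorem. Sections \ref{s3} and \ref{s4} deal with the critical curve and the discriminant for surfaces. In Section \ref{s5} we describe a generic mapping of a threefold at infinity, and in Section \ref{s6} we count its singularities.

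\section{Mappings in arbitrary dimension}\label{s2}

Let $n=\dim X\ge1$, let $\overline X\subset\PP^N$ be the closure of $X$ and let $X_\infty=\overline X\setminus X$. We write $\tilde f_i(t,x)=t^{d_i}f_i(x/t)$, $\tilde F=(\tilde f_i)$ and $F^0=(f^0_i)=\tilde F(0,\cdot)$. A \emph{limit pair} is a point $(p,T)$, with $p\in X_\infty$, of the closure of $\{(x,T_xX):x\in X\}$ in $\PP^N\times\mathrm{Gr}(n,N)$. We represent $p$ by a non-zero vector of $\C^N$.

\begin{lem}\label{two}
Let $F$ be generic. If $(p,T)$ is a limit pair and $\rank(d_pF^0|_T)<m$, then at least two coordinates of $F^0(p)$ are non-zero.
\end{lem}

\begin{proof}
Limit pairs form a variety of dimension $n-1$. So it suffices to show that for a fixed pair the bad mappings have codimension at least $n$. The matrix $M=d_pF^0$ is arbitrary, and $Mp=(d_if_i^0(p))_i$. The vanishing of $m-1$ coordinates of $Mp$ has codimension $m-1$, which is enough if $n<m$.

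Let $n\ge m$. If $p\notin T$, the rank condition adds $n-m+1$ to the codimension. If $p\in T$, then either $Mp\neq0$ and $m-1$ rows of $M$ are dependent on $T/\C p$, or $Mp=0$ and $m$ rows are dependent there. The codimensions are $(m-1)+(n-m+1)$ and $m+(n-m)$.
\end{proof}

The $k$-jet of $F$ at $p$ \emph{defines} the finite scheme with algebra $\OO_{X,p}/(F^*\mm_{F(p)}+\mm_p^{k+1})$. Two jets are contact equivalent if and only if their algebras are isomorphic \cite{mat4}.

\begin{defi}
A \emph{discrete type} is a sequence $\eta=(\eta_1,\dots,\eta_r)$ of contact orbits of $k$-jets $(\C^n,0)\to(\C^m,0)$ with $\sum\codim\eta_a+(r-1)m=rn$. If $n\ge m$ we require that $k\ge 1$ and that the jets are not submersions. The \emph{length} of $\eta$ is $l=\sum\dim Q_a$, where $Q_a$ is the algebra of $\eta_a$. By $\nu_\eta(d)$ we denote the number of ordered tuples of distinct points $p_1,\dots,p_r\in X$ with $F(p_1)=\dots=F(p_r)$ and $j^kF(p_a)\in\eta_a$, for generic $F$.
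\end{defi}

Contact classes of multijets are modular \cite{mat}, and for any degrees a generic $F$ is transversal to a given modular submanifold \cite[Section 2]{fjr}. Hence $\nu_\eta(d)$ is finite. Every stable multigerm which occurs at isolated points corresponds to a discrete type.

Split $\{1,\dots,m\}=I\sqcup J$ with $I\ne\emptyset$; the main case is $J=\emptyset$. Fix the $d_j$, $j\in J$, and let the $d_i\ge l$, $i\in I$, vary. There are countably many such $d$. So we can fix the $f_j$, $j\in J$, once and for all, in such a way that for every $d$ and generic $(f_i)_{i\in I}$ the mapping $F$ has $\nu_\eta(d)$ tuples and satisfies Lemma \ref{two}.

Consider the tuples $Z=(Z_1,\dots,Z_r)$ of subschemes of $X$, supported at distinct points $p_a$, such that the $f_j$ are constant on $\bigsqcup Z_a$ and the jet of $(f_j)_{j\in J}$ at $p_a$ can be completed to a jet in $\eta_a$ defining $Z_a$. They form a constructible subset of a product of Hilbert schemes. Decompose it into smooth irreducible locally closed pieces $H$, and put $e=|I|(l-1)$.

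Polynomials of degree at most $l-1$ surject onto $\OO(Z)$, and the ideal of $Z$ is generated in degrees at most $l$. Hence the pairs $(Z,(f_i)_{i\in I})$ with all $f_i$ constant on $Z$ form a subbundle of corank $e$ in a trivial bundle over $H$, and a generic element of each fibre defines $Z_a$ at every $p_a$. A piece of dimension less than $e$ contributes nothing to $\nu_\eta(d)$. A piece of larger dimension contributes nothing or infinitely many tuples, hence nothing. Thus
\begin{equation}\label{reduction}
\nu_\eta(d)=\sum_{\dim H=e}\#\{Z\in H: \text{a generic }F\text{ is constant on }Z\}.
\end{equation}

Fix a piece $H$ of dimension $e$ and let $\K=\C(H)$. Choose a smooth projective compactification $H_0$ of $H$ on which $(1:p_1:\dots:p_r)\in\PP^{Nr}$ is a morphism. Let $\Theta$ be the pull-back of the hyperplane at infinity and let $\tau$ be its local equation. The vectors $\hat p_a=(\tau,\tau p_a)$ are regular, and they do not all vanish at the same point.

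A \emph{model} is a smooth projective variety with a birational morphism to $H_0$. A \emph{lattice} in a finite-dimensional $\K$-space $W$ is a coherent subsheaf of the constant sheaf $W$ which spans $W$. A lattice generates a lattice on every higher model and becomes locally free on a suitable one. Its Chern numbers are computed there and do not depend on the model.

\begin{lem}\label{local}
Let $\E_1,\dots,\E_q$ be locally free lattices in a $\K$-space of dimension $e$, with a common global section $s\ne0$, and let $b_j\in\Z$. Suppose that at every point $z$ the formal sum of stalks $\sum b_j[\E_{j,z}]$, taken over the $j$ with $s\in\mm_z\E_{j,z}$, is zero. Then $\sum_j b_j\int c_e(\E_j)=0$.
\end{lem}

\begin{proof}
The hypothesis passes to higher models. Choose a basis $s=s_1,s_2,\dots,s_e$ and a model on which the corresponding flag extends to a flag of subbundles in every $\E_j$. Then $c_e(\E_j)=D_{j1}\cdots D_{je}$, where $D_{jk}$ is the divisor of $s_k$ in the $k$-th quotient. The coefficient of a prime divisor $\Gamma$ in $D_{jk}$ is determined by the stalk of $\E_j$ at any point of $\Gamma$.

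Expand $\sum b_jD_{j1}\cdots D_{je}$ into ordered products $\Gamma_1\cdots\Gamma_e$ of prime divisors. If $\bigcap\Gamma_k=\emptyset$, the product is zero. Otherwise take $z\in\bigcap\Gamma_k$. Since $D_{j1}$ is the zero divisor of $s$, only the $j$ with $s\in\mm_z\E_{j,z}$ contribute to the coefficient of this product. Their contributions cancel by hypothesis.
\end{proof}

Let $A=A_1\times\dots\times A_r$ be the $\K$-algebra of functions on the generic $Z$. It has dimension $l$, contains $(\C^*)^r$, and has evaluations $\ev_a\colon A\to\K$ at the points $p_a$. Put $\hat x=(\tau,\tau x_1,\dots,\tau x_N)\in A^{N+1}$. The coordinates of $\hat x-\hat p_a$ are nilpotent in $A_a$, so those of $\hat x$ satisfy monic equations of degree $l$ with regular coefficients.

\begin{defi}
A \emph{twisted partition} is a pair $\rho=(\pi,\zeta)$, where $\pi$ is a partition of $\{1,\dots,r\}$ and $\zeta$ belongs to the torus
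$$\mathbb{T}_\pi=\{\zeta\in(\C^*)^r:\zeta_a=1\text{ for the least element $a$ of each block}\}.$$
We write $\rho\le\sigma$ if each block of $\rho$ lies in a block of $\sigma$ and the ratios $\zeta_a/\zeta_b$ for $\rho$ and $\sigma$ agree inside the blocks of $\rho$. By $\Sd$ we denote the set of twisted partitions with $\zeta=1$ or with $\zeta^{d_i}=\zeta^{d_j}=1$ for some $1\le i<j\le m$.
\end{defi}

Any two twisted partitions have an infimum $\rho\wedge\sigma$. The set $\Sd$ is finite and closed downwards. The elements below $(\pi,\zeta)$ correspond to the refinements of $\pi$, so the M\"obius function $\mu(\rho,\sigma)$ is that of ordinary partitions.

For $\rho=(\pi,\zeta)$ let $\B_\rho\subset A$ be the $\OO$-algebra generated by the idempotents of the blocks and the coordinates of $\zeta^{-1}\hat x$. It is a lattice. For $w\in(\C^*)^r$ let $E(\rho,w)$ be the image of $w\B_\rho$ in $A/\K$. It depends only on the ratios of the $w_a$ inside the blocks. For $\mathbf w=(w_1,\dots,w_m)$ define
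$$P_H(\rho,\mathbf w;d)=\int\prod_{i\in I}c_{l-1}\bigl(E(\rho,w_i)\otimes\OO(d_i\Theta)\bigr).$$
For fixed $\rho$ and $\mathbf w$ this is a polynomial in $d$, of degree less than $l$ in each variable.

We compare the following lattices in $(A/\K)^I$. The lattice $\V$ is generated by all tuples $(f_i)_{i\in I}$ of polynomials of degrees at most $d_i$, and
$$\E_\rho=\bigoplus_{i\in I}\tau^{-d_i}E(\rho,\zeta^{d_i}).$$
Since $\tau^{d_i}f_i=\tilde f_i(\hat x)=\zeta^{d_i}\tilde f_i(\zeta^{-1}\hat x)$, we have $\V\subset\E_\rho$. So $s=(f_i)_{i\in I}$ is a section of all of them. Take a model on which $\V$ and all $\B_\rho,\E_\rho$ with $\rho\in\Sd$ are locally free, and on which the tangent spaces $T_{p_a}Z_a\subset T_{p_a}X\subset\K^N$ extend to subbundles of $\OO^N$.

\begin{lem}\label{key}
Let $F$ be generic and suppose that $s$ vanishes at $z$ as a section of at least one $\E_\rho$. Then there is $\sigma\in\Sd$ such that:
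\begin{enumerate}
\item $\E_{\rho,z}=\E_{\rho\wedge\sigma,z}$ for all $\rho\in\Sd$,
\item if $s$ vanishes at $z$ as a section of $\E_\sigma$, then $\E_{\sigma,z}=\V_z$.
\end{enumerate}
\end{lem}

\begin{proof}
Vanishing in $\E_\rho$ means that
\begin{equation}\label{van}
\tilde f_i(\hat x)\in\mm_z\,\zeta^{d_i}\B_{\rho,z}+\K
\end{equation}
for $i\in I$. For $i\in J$ this holds too, because $f_i\in\K$. Applying $\ev_a-\ev_b$ we see that $y=\tilde F(\hat p_a(z))$ does not depend on $a$.

Suppose that $\tau(z)=0$ and choose $a$ with $\hat p_a(z)=(0,p)\neq0$. The value $T$ of $T_{p_a}X$ at $z$ gives a limit pair $(p,T)$. We claim that $\rank(d_pF^0|_T)<m$. This is clear for $n<m$. For $n\ge m$ the bundle $T_{p_a}Z_a$ has rank at least $n-m+1$. If $v$ is a local section of it, the derivation $\tau^{-1}\partial_v\colon A\to\K$ at $p_a$ kills $\K$ and sends $\hat x$ to $(0,v)$. Hence it maps $\zeta^{d_i}\B_\rho$ into $\OO$. Applied to \eqref{van} it gives $d_pF^0(v(z))=0$, and the claim follows. By Lemma \ref{two}, two coordinates of $y$ are non-zero.

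Thus all $\hat p_a(z)$ are non-zero, whether or not $\tau(z)=0$. Define $\sigma=(\pi,\zeta)$ by putting $a,b$ in one block when $\hat p_a(z)$ and $\hat p_b(z)$ are proportional, and by requiring $\zeta_a^{-1}\hat p_a(z)$ to be constant on blocks. If $\tau(z)\ne0$ then $\zeta=1$, and if $y_i\ne0$ then $\zeta^{d_i}=1$. So $\sigma\in\Sd$.

(1) Let $\rho=(\pi',\xi)$. Two indices from a block of $\rho$ lie in one block of $\rho\wedge\sigma$ exactly when their vectors $\xi_a^{-1}\hat p_a(z)$ coincide. Take a linear form $\lambda$ separating the distinct vectors. The element $\lambda(\xi^{-1}\hat x)\in\B_\rho$ is a root of $\prod_a(U-\lambda(\xi_a^{-1}\hat p_a))^l$, and factors belonging to distinct vectors are comaximal in $\OO_z[U]$. By the Chinese remainder theorem $\B_{\rho,z}$ contains the idempotents of the blocks of $\rho\wedge\sigma$. Hence $\B_{\rho,z}=\B_{\rho\wedge\sigma,z}$, which gives (1).

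(2) The scheme $\hat Z=\Spec(\B_{\sigma,z}/\mm_z\B_{\sigma,z})$ has length $l$. The vector $\zeta^{-1}\hat x$ embeds it in $\C^{N+1}\setminus\{0\}$, with support at pairwise non-proportional points. If $\tau(z)\ne0$, then $\hat Z\subset\{t=\tau(z)\}$. Otherwise take $i$ with $y_i\neq0$. Then $\zeta^{d_i}=1$, and \eqref{van} for $\sigma$, together with $\K\cap\B_{\sigma,z}=\OO_z$, gives $\hat Z\subset\{\tilde f_i=y_i\}$.

In both cases the hypersurface is \'etale over $\PP^N$ by Euler's formula, so $\hat Z$ embeds in $\PP^N$. Consequently the forms of any given degree at least $l-1$ surject onto $\OO(\hat Z)$. By Nakayama's lemma their values at $\zeta^{-1}\hat x$ generate the module $\B_{\sigma,z}$. This means that $\V_z=\E_{\sigma,z}$.
\end{proof}

\begin{lem}\label{constr}
For fixed $\pi$, the polynomial $P_H((\pi,\zeta),\mathbf w;\cdot)$ takes finitely many values as $(\zeta,\mathbf w)$ varies, each on a constructible set.
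\end{lem}

\begin{proof}
The lattice $E(\rho,w)$ is generated by the elements $w\epsilon(\zeta^{-1}\hat x)^\alpha$, where $\epsilon$ is the idempotent of a block and $\alpha\in\{0,\dots,l-1\}^{N+1}$. So it is a quotient of the fixed bundle $\bigoplus_{\epsilon,\alpha}\OO(-|\alpha|\Theta)$ on $H_0$. Over $H$ this quotient is the bundle with fibres $\OO(Z)/\C$. We get a section over $H$ of a fixed product of Grassmann bundles, and it depends algebraically on $(\zeta,\mathbf w)$. The coefficients of $P_H$ are integrals of fixed classes over the closure of this section. If the parameters run through an irreducible variety, these closures form a flat family over a dense open subset, and there the integrals are constant. We conclude by Noetherian induction.
\end{proof}

A \emph{torsion coset} in a torus is a translate of a subtorus by a point of finite order. We need the following theorem of Laurent \cite{lau}.

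\begin{theo}\label{laurent}
The points of finite order of a closed subvariety $Y\subset(\C^*)^k$ lie in finitely many torsion cosets contained in $Y$.
\end{theo}

These facts combine to give the general result.

\begin{theo}\label{main}
Let $X$ be a smooth irreducible affine variety and let $\eta$ be a discrete type with $r$ points and of length $l$. Fix any of the degrees, possibly none, at arbitrary values. If the remaining degrees are at least $l$, then
\begin{equation}\label{formula}
\nu_\eta(d)=\sum_{\dim H=e}\ \sum_{\sigma=(\pi,\zeta)\in\Sd}\ \sum_{\rho\le\sigma}\mu(\rho,\sigma)\,P_H\bigl(\rho,(\zeta^{d_1},\dots,\zeta^{d_m});d\bigr).
\end{equation}
As a function of the remaining degrees, $\nu_\eta$ has the form \eqref{gcdpol}, where the $P_j$ have degree less than $l$ in each variable and the $Q_{ji}$ have total degree less than $r$. In particular finitely many formulas \eqref{gcdpol} give $\nu_\eta(d)$ for all $d_1,\dots,d_m\ge1$.
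\end{theo}

\begin{proof}
The bundle $\V$ is generated by its sections $(f_i)_{i\in I}$. So a generic $s$ has only simple zeros, all in a prescribed dense open set. The same is true on $H$ itself. Hence the term of \eqref{reduction} corresponding to $H$ equals $\int c_e(\V)$.

For a function $\varphi$ from $\Sd$ to an abelian group put $\varphi'(\kappa)=\sum_{\rho\le\kappa}\mu(\rho,\kappa)\varphi(\rho)$. This is the unique function with $\varphi(\rho)=\sum_{\kappa\le\rho}\varphi'(\kappa)$. If $\varphi(\rho)=\varphi(\rho\wedge\sigma)$ for all $\rho$, then by uniqueness $\varphi'(\kappa)=0$ unless $\kappa\le\sigma$, and so $\sum_\kappa\varphi'(\kappa)=\varphi(\sigma)$. At a point $z$ as in Lemma \ref{key} we therefore have
$$\sum_{\kappa\in\Sd}\sum_{\rho\le\kappa}\mu(\rho,\kappa)[\E_{\rho,z}]-[\V_z]=[\E_{\sigma,z}]-[\V_z].$$
The two stalks on the right are equal, or else $s$ vanishes in neither. At all other points $s$ vanishes in none of our lattices. Thus Lemma \ref{local} applies and gives \eqref{formula}.

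Now fix $H$ and $\pi$. In the torus $\mathbb{T}_\pi^{m+1}$ with coordinates $(\zeta,\mathbf w)$ let $Y$ be the union of the subgroups $\{\zeta=1\}$ and $\{w_i=w_j=1\}$, $i<j$. Put
$$R(\zeta,\mathbf w)=\sum_{\rho\le(\pi,\zeta)}\mu(\rho,(\pi,\zeta))P_H(\rho,\mathbf w;\cdot)$$
on $Y$, and $R=0$ elsewhere. The corresponding part of \eqref{formula} is $\sum_\zeta R(\chi_d(\zeta))(d)$, where $\chi_d(\zeta)=(\zeta,\zeta^{d_1},\dots,\zeta^{d_m})$, and only points of finite order occur in it. An intersection of torsion cosets is a finite union of torsion cosets. So by Lemma \ref{constr} and Theorem \ref{laurent}, on points of finite order $R$ is a finite combination, with polynomial coefficients, of characteristic functions of torsion cosets $\omega G\subset Y$. These do not depend on $d$. It remains to compute $\#\chi_d^{-1}(\omega G)$.

The group $\langle\omega\rangle G$ lies in one of the subgroups forming $Y$, so its preimage is finite. Let $q$ be the order of the cyclic group $\langle\omega\rangle G/G$. Under a homomorphism to a cyclic group all generators have equally many preimages. Hence
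$$\#\chi_d^{-1}(\omega G)=\frac1{\phi(q)}\sum_{k\mid q}\mu(k)\,\#\chi_d^{-1}(\langle\omega^k\rangle G),$$
where $\phi$ and $\mu$ are the Euler and M\"obius functions. Each group $\langle\omega^k\rangle G$ is defined by finitely many characters. Their pull-backs by $\chi_d$ are the rows of an integer matrix with $\dim\mathbb{T}_\pi\le r-1$ columns, whose entries have degree at most one in $d$. The order of the preimage is the greatest common divisor of the maximal minors of this matrix. This proves \eqref{gcdpol}. For the last statement fix exactly those degrees which are less than $l$.
\end{proof}

\begin{re}
If $r=1$, or if the degrees are pairwise coprime, only $\zeta=1$ occurs in \eqref{formula}, and the formula is a polynomial.
\end{re}

\begin{ex}
Consider double points of mappings $\C^n\to\C^{2n}$. Here $k=0$, $r=l=2$ and $H_0=\PP^{2n}$. There are no ideals to generate, so the proof works for all $d_i\ge1$. For the partition into two blocks $E=\OO$. For one block and $\zeta=(1,\varepsilon)$, the lattice $E(\rho,\zeta^{d_i})$ is $\OO$ if $\varepsilon^{d_i}\ne1$, and otherwise it is the ideal of the linear space $\hat p_2=\varepsilon\hat p_1$. This space has codimension $n$ for $\varepsilon=1$ and $n+1$ for $\varepsilon\ne1$. Blowing it up, we find that twice the number of double points is
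$$\prod_{i=1}^{2n}d_i+\sum_{\emptyset\ne S\subset\{1,\dots,2n\}}(-1)^{|S|-n}\left[\binom{|S|-1}{n}\gcd_{i\in S}d_i-\binom{|S|}{n}\right]\prod_{i\notin S}d_i .$$
\end{ex}

\section{Affine surfaces}\label{s3}

Let $X\subset\C^N$ be any smooth irreducible affine surface, let $m=2$ and put $D=d_1+d_2-2$. A generic $F$ has only folds and cusps, and its discriminant is a birational image of the critical curve $C$ with only cusps and nodes \cite{fjr}.

Our formulas use only linear sections and projections of $X$. Let $\Lambda$ be a generic hyperplane section of $X$ and let $\Pi$ be the critical curve of a generic linear mapping $X\to\C^2$. Put $\mu_0=\deg X$ and $\mu_1=\deg\Pi$, and let $\mu_2$ be the number of critical points of a generic linear function on $X$.

Choose a smooth projective compactification $\tilde X$ with a normal crossing boundary $E$, such that the inclusion extends to a morphism $\pi\colon\tilde X\to\PP^N$ and $TX$ extends to a subbundle $T\subset\OO^N$. Let $h$ be the pull-back of the hyperplane class and let $k=c_1(T^*)$.

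\begin{lem}\label{nash}
For generic $F$ the closure $\overline C\subset\tilde X$ is smooth, is transversal to $E$, avoids any given finite set and has class $k+Dh$. The function $f_1|_X$ has exactly $\mu_2+(d_1-1)\mu_1+(d_1-1)^2\mu_0$ critical points, all non-degenerate.
\end{lem}

\begin{proof}
The differential $df_i$ extends to a section of $T^*\otimes\OO((d_i-1)h)$. Its value at a point of $E$ over $p$ is $d_pf_i^0|_T$, so such sections generate this bundle. The first statement follows from the transversality theorem applied to the degeneracy locus of $(df_1,df_2)$. In the same way $df_1$ has $\int c_2(T^*\otimes\OO((d_1-1)h))$ zeros, all simple and in $X$. The case $d_1=d_2=1$ gives $hk=\mu_1$ and $\int c_2(T^*)=\mu_2$, and clearly $h^2=\mu_0$.
\end{proof}

Let $b(\cdot)$ denote the number of ends of an affine curve.

\begin{theo}\label{cusps}
For every smooth irreducible affine surface $X$ and all $d_1,d_2\ge1$,
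$$c_X(d_1,d_2)=c_X(1,1)+3\mu_1D+\mu_0(D^2-2D+d_1d_2-1).$$
If $D>0$, the critical curve of a generic mapping is smooth and connected, has $b(\Pi)+Db(\Lambda)$ ends, and has Euler characteristic $\chi(\Pi)-3\mu_1D-\mu_0D(D-2)$.
\end{theo}

\begin{proof}
The number of ends is $E(k+Dh)$. For $D>0$ the class $k+Dh$ is nef and big, so $\overline C$ is connected. By adjunction $\chi(C)=-(K_{\tilde X}+E+\overline C)\overline C$, and likewise for $\Pi$ and $\Lambda$. Hence
$$\chi(C)=\chi(\Pi)+D\chi(\Lambda)-2D\mu_1-D(D-1)\mu_0 .$$
The Riemann--Hurwitz formula for a generic linear function on $\Lambda$ gives $\chi(\Lambda)=\mu_0-\mu_1$, and we obtain the stated value of $\chi(C)$.

The mapping $F$ is finite of degree $\mu_0d_1d_2$. Its local multiplicity is $1$, $2$ and $3$ at regular points, folds and cusps. Integrating the multiplicity with respect to the Euler characteristic we get $\chi(X)+\chi(C)+c_X(d_1,d_2)=\mu_0d_1d_2$. Now subtract the same equality for $d_1=d_2=1$.
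\end{proof}

\section{Affine surfaces: the discriminant}\label{s4}

The number of nodes depends on the contact between branches at infinity. Let $\Gamma\subset\C^N$ be a reduced curve and let $p$ be one of its points at infinity. Choose local coordinates $z$ on $\PP^N$ at $p$ and a local equation $\tau$ of the hyperplane at infinity. The points of $\Gamma$ near $p$ with a given value of $\tau$ are described by finitely many Puiseux series $z_a(\tau)$.

\begin{defi}
For a root of unity $\zeta$ put
$$\iota_\zeta(\Gamma)=\sum_p\sum_{a,b}\ord_\tau\bigl(z_a(\tau)-z_b(\zeta\tau)\bigr),$$
where the terms with $a=b$ are omitted if $\zeta=1$.
\end{defi}

This number does not depend on the coordinates. It does not depend on $\tau$ either. Indeed, replace $\tau$ by $\tau'=u\tau$ with $u$ a unit, and keep the point $z_a$. The point $z_b$ must be moved along its branch so that $\tau'$ is multiplied by $u(z_a)/u(z_b)=1+O(|z_a-z_b|)$. As $\tau'\,dz/d\tau'\to0$, it moves by $o(|z_a-z_b|)$.

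The numbers we compute are constant on Zariski open sets. So in this section we may discard any set of mappings of measure zero.

\begin{lem}\label{linear}
For generic $F$ we have $\iota_\zeta(C)=\iota_\zeta(\Pi)+D\,\iota_\zeta(\Lambda)$.
\end{lem}

\begin{proof}
By Lemma \ref{nash}, a point $p$ at infinity of $C$ is either a general point of a component $Y$ of $X_\infty$, or the image of a component of $E$ contracted by $\pi$. Near $p$ take $\tau=1/\lambda(x)$ with $\lambda$ a linear form, and $z=(\tau,z')$ with $z'=\tau x$.

In the first case let $v$ be a coordinate of $z'$ which is a local coordinate on $Y$. Near $p$ the surface is a union of sheets $z=z_a(v,\tau)$, holomorphic in $v$ and a root of $\tau$. Since $p$ is general, $z_a(v,\tau)-z_b(v,\zeta\tau)$ is $\tau^{c_{ab}}$ times a non-vanishing vector, where $c_{ab}>0$, and $\sum c_{ab}$ depends only on $Y$ and $\zeta$.

The plane $T$ on the $a$-th sheet has the basis $\partial_vz'_a$, $z'_a-\tau\partial_\tau z_a'$, also for $\tau=0$. The value $\Psi_a(v,\tau)$ of $d_x\tilde f_1\wedge d_x\tilde f_2$ at $z_a$ on this basis is an equation of $\overline C$. The difference $\Psi_a(v,\tau)-\Psi_b(v,\zeta\tau)$ is divisible by $\tau^{c_{ab}}$. In particular the functions $\Psi_a(v,0)$ coincide, and by transversality they have a simple zero at $p$. So $C$ has exactly one series $z_a(v_a(\tau),\tau)$ on each sheet, and $v_a(\tau)-v_b(\zeta\tau)$ has order at least $c_{ab}$.

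It follows that the $(a,b)$ term of $\iota_\zeta(C)$ is exactly $c_{ab}$. For if $v_a(\tau)-v_b(\zeta\tau)$ has order $c_{ab}$, we see this order in the coordinate $v$, and if it has larger order, it does not affect the leading term. The same argument applies to $\Pi$, and to $\Lambda$, for which $\Psi_a$ is a linear form in $z_a$. The number of such points $p\in Y$ is $\overline C\cdot E_Y/\deg(E_Y\to Y)$, where $E_Y$ is any component of $E$ mapped onto $Y$. It is linear in the class $k+Dh$, so these points satisfy the required identity.

In the second case $\Lambda$ does not pass through $p$, and we must show that $C$ and $\Pi$ contribute equally. Put $L(z)=d_x\tilde F(z)$. The matrix $L_0=L(p)$ is generic. A point $z\in X$ lies on $C$ if and only if it lies on the critical curve $\Pi_{L}$ of the linear mapping $L=L(z)$. For $L$ near $L_0$ the closure of $\Pi_L$ is transversal to $E$. So near $p$ this curve is given by series $z_a(\tau,L)$, holomorphic in $L$ and a root of $\tau$, with $z_a(0,L)=p$.

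The series of $C$ are therefore the fixed points $z^a(\tau)$ of the contractions $z\mapsto z_a(\tau,L(z))$, whose Lipschitz constants tend to $0$ with $\tau$. Writing $z^a=z^a(\tau)$ and $z^b=z^b(\zeta\tau)$ we get
$$z^a-z^b=z_a(\tau,L(z^a))-z_b(\zeta\tau,L(z^a))+o(|z^a-z^b|).$$
As $L_0$ is generic, $z_a(\tau,L)-z_b(\zeta\tau,L)$ is a power of $\tau$ times a vector which does not vanish at $(0,L_0)$. So the orders for $C$ and for $\Pi_{L_0}$ agree.
\end{proof}

Put $g=\gcd(d_1,d_2)$ and $s=\deg C=\mu_1+\mu_0D$. By Lemma \ref{two}, $f_1^0$ does not vanish at the points at infinity of $C$, so $f_1|_C$ is finite of degree $d_1s$. Let $x_a(u)$ be the points of $C\cap\{f_1=u\}$ and consider the polynomial
$$R(u)=\prod_{a\ne b}\bigl(f_2(x_a(u))-f_2(x_b(u))\bigr).$$

\begin{lem}\label{envelope}
For generic $F$ we have $\deg R=d_2s(d_1s-1)-\sum_{\zeta^g=1}\iota_\zeta(C)$.
\end{lem}

\begin{proof}
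Put $u=\tau^{-d_1}$ and $\hat x_a=(\tau,\tau x_a)$. These are Puiseux series in $\tau$ with values in $\{\tilde f_1=1\}$, and
$$d_1\deg R=d_2\,d_1s(d_1s-1)-\sum_{a\ne b}\ord_\tau G_{ab},\qquad G_{ab}=\tilde f_2(\hat x_a)-\tilde f_2(\hat x_b).$$
Fix $f_1$ and vary $f_2$. By transversality the $\hat x_a$ are holomorphic in $f_2$ and a root of $\tau$. The point $x_a$ is a critical point of $f_2$ on the curve $X\cap\{f_1=u\}$. Hence the derivative of $G_{ab}$ in the direction of a form $q$ of degree $d_2$ is $q(\hat x_a)-q(\hat x_b)$. At a generic $f_2$ differentiation cannot lower the order in $\tau$, so
$$\ord G_{ab}=\min_q\ord\bigl(q(\hat x_a)-q(\hat x_b)\bigr).$$
The forms of degree $d_2$ define an immersion of $\C^{N+1}\setminus\{0\}$ whose fibres are the orbits of the $d_2$-th roots of unity. So the minimum is zero unless $\hat x_a(0)=\zeta\hat x_b(0)$ with $\zeta^{d_2}=1$, and then it equals $\ord(\hat x_a-\zeta\hat x_b)$. In this case also $\zeta^{d_1}=1$.

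Each point at infinity of $C$ has $d_1$ lifts to $\{\tilde f_1=1\}$. Near a lift this hypersurface is a chart of $\PP^N$, with $t$ as an equation of the hyperplane at infinity. In this chart the series $\hat x_a$ and $\zeta\hat x_b$ are the series $z_a(\tau)$ and $z_b(\zeta\tau)$ of $C$. Hence $\sum\ord G_{ab}=d_1\sum_{\zeta^g=1}\iota_\zeta(C)$.
\end{proof}

\begin{theo}\label{nodes}
For every smooth irreducible affine surface $X$ and all $d_1,d_2\ge1$, the number of nodes is given by
\begin{align*}
2d_X(d_1,d_2)={}&d_1d_2\bigl((\mu_1+\mu_0D)^2+\mu_0\bigr)-\mu_0(D+1)^2-\mu_1(D+1)-\mu_2\\
&-3c_X(d_1,d_2)-\sum_{\zeta^{\gcd(d_1,d_2)}=1}\bigl(\iota_\zeta(\Pi)+D\,\iota_\zeta(\Lambda)\bigr).
\end{align*}
\end{theo}

\begin{proof}
Up to sign, $R$ is the discriminant of the monic equation of $F(C)$ with respect to the second variable. Its degree is therefore twice the sum of the delta invariants of $F(C)$, that is $2d_X+2c_X$, plus the number of zeros of $d(f_1|_C)$.

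Along $C$ we can write locally $df_i=\alpha_i\theta$, where $\theta$ is a non-vanishing section of $T^*X$. The restriction of $\theta$ to $TC$ vanishes exactly at the cusps, and $\alpha_1$ vanishes exactly at the critical points of $f_1|_X$. All these zeros are simple. By Lemma \ref{nash},
$$\deg R=2d_X+3c_X+\mu_2+(d_1-1)\mu_1+(d_1-1)^2\mu_0 .$$
Compare this with Lemmas \ref{envelope} and \ref{linear}, using $(d_1-1)^2+d_2D=(D+1)^2-d_1d_2$.
\end{proof}

\begin{re}
If $\overline X$ is smooth and transversal to the hyperplane at infinity, we can take $\tilde X=\overline X$. Then $\iota_1=0$ and $\iota_\zeta$ is the degree for $\zeta\neq1$, so the last sum is $(g-1)(\mu_1+\mu_0D)$. The formulas of \cite{fjr} are the cases $(\mu_0,\mu_1,\mu_2)=(1,0,0)$ and $(2,2,2)$, with $c_X(1,1)=0$.
\end{re}

\begin{ex}
For the cylinder $x_3=x_1^2$ we have $(\mu_0,\mu_1,\mu_2)=(2,1,0)$ and $c_X(1,1)=0$. The curve $\Pi$ is a line and $\Lambda$ is a parabola, so $\iota_1(\Lambda)=1$ and $\iota_\zeta(\Lambda)=2$ for $\zeta\ne1$. A generic pair of quadrics has $12$ cusps and $22$ nodes.
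\end{ex}

\section{Threefolds}\label{s5}

From now on $n=m=3$, and $\overline X$ is smooth and transversal to the hyperplane at infinity. A generic $F$ is locally stable \cite{fjr,fjr2}. Its isolated singularities are swallowtails $A_3$, cusp-folds $A_2A_1$ and triple folds $A_1^3$. For $\{i,j,k\}=\{1,2,3\}$ put
$$g=\gcd(d_1,d_2,d_3),\qquad g_i=\gcd(d_j,d_k),\qquad g_i'=\gcd(d_i-1,d_j,d_k).$$
We write $G_k$ for the group of $k$-th roots of unity.

Let $\hat X\subset\C^{N+1}\setminus\{0\}$ be the cone over $\overline X$. For generic $F$ the mapping
$$\Phi=(t,\tilde f_1,\tilde f_2,\tilde f_3)\colon\hat X\to\C^4\setminus\{0\}$$
is finite. It is $\C^*$-equivariant for the weights $(1,d_1,d_2,d_3)$ of the coordinates $(t,y_1,y_2,y_3)$. Its differential descends to a morphism $\mathcal T\to\OO(1)\oplus\bigoplus\OO(d_i)$ on $\overline X$, where $\mathcal T$ is an extension of $T\overline X$ by $\OO$.

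The form $dt$ vanishes nowhere on $\hat X$, and the $d\tilde f_i$ take arbitrary values at a given point. So for generic $F$ the corank is at most one, and the degeneracy locus $C\subset\overline X$ is a smooth surface which meets $X_\infty$ transversally in a curve $C_\infty$. Let $\mathcal N$ be the cokernel line bundle on $C$, and let $\nn=n_0\,dt+\sum n_i\,dy_i$ be a non-zero covector annihilating the image of $d\Phi$.

The leading forms define a finite morphism $\psi\colon X_\infty\to\PP(d_1,d_2,d_3)$. Let $O=\{y_1y_2y_3\ne0\}$ be the open torus in its target. Over $O$ the critical curve of $\psi$ is $C_\infty$.

\begin{lem}\label{stable}
For generic $F$ the mapping $\psi$ is locally stable over $O$. Thus the critical points in a singular fibre are one fold, one cusp, or two folds with transversal images.
\end{lem}

\begin{proof}
Let $y\in O$ and let $R$ be the algebra of the fibre over $y$. As the corank is at most one, $R$ is a product of algebras $\C[z]/(z^k)$. Let $M$ be the cokernel of $d\psi$ restricted to this fibre, which is an $R$-module, and let $V\subset M$ be the image of $T_yO$. Stability means that $V=M$ \cite{mat4}. Let $e_i\in V$ be the image of $y_i\partial/\partial y_i$. Any two of the $e_i$ span $V$ and generate $M$ over $R$. So it suffices to show that $V$ is a submodule.

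Decompose the set of pairs $(F^0,y)$ with such fibres into finitely many smooth pieces on which the isomorphism type of $R$ is constant. By generic smoothness, if $F^0$ is generic, every first order variation of $F^0$ lifts to the piece containing $(F^0,y)$. Along a piece the fibre deforms trivially, so the class in $M$ of the variation of $\psi$ equals the class of the variation of $y$. Hence
$$(q/f_i^0)\,e_i\in V\quad\text{for every form $q$ of degree }d_i .$$
For each $i$ the functions $q/f_i^0$ generate the algebra $R$. If all $d_i=1$, the ratios $f_i^0/f_1^0$ are constants in $R$, so $V$ is a submodule.

Otherwise let $d_3\ge2$. Forms of degree $d_3$ surject onto the functions on any scheme of length at most $3$. So the elements $(q/f_3^0)e_3$ span a space of dimension at least $\min(3,\dim Re_3)$. Since $\dim V\le2$, we get $Re_3\subset V$. Then $V=Re_3+\C e_1$ is stable under all $q/f_1^0$, and it is again a submodule.
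\end{proof}

\begin{lem}\label{axis}
Let $F$ be generic and let $p\in C_\infty$ be a zero of $f_3^0$. Then $f_1^0f_2^0(p)\ne0$, the zero is simple on $C_\infty$, $n_3(p)\neq0$, and $p$ is the only point of $C_\infty$ in its fibre of $\psi$. The same holds for the other indices.
\end{lem}

\begin{proof}
The first statement is Lemma \ref{two}. Let $T$ be the tangent space to the cone over $X_\infty$ at $p$. In a basis of $T$ starting with $p$, the matrix $M=d_pF^0|_T$ is an arbitrary $3\times3$ matrix with first column $(d_if^0_i(p))$. The locus $M_{31}=\det M=0$ is reduced of codimension $2$. Its singular points, and its points where the first two rows are dependent, have codimension at least $3$. Since $\dim X_\infty=2$, the transversality theorem gives the next two statements.

The points in question are critical points of $(f_2^0)^{d_1}/(f_1^0)^{d_2}$ on the smooth curve $X_\infty\cap\{f_3^0=0\}$. If $f_2^0$ varies in the direction of a form $q$, the logarithmic derivative of the critical value is $d_1q(p)/f_2^0(p)$. For a suitable $q$ these numbers are distinct at distinct points. So the critical values are generically distinct.
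\end{proof}

We now set up local coordinates. Let $\hat p$ be a lift of $p\in C_\infty$ and let $y=\Phi(\hat p)$, say with $y_1\ne0$. The \emph{slice} $\{y_1=\mathrm{const}\}$ through $y$ is transversal to the orbits. Its preimage is \'etale over $\overline X$, and $\Phi$ is locally the product of its restriction to this preimage and an identity. We call the image of the germ $(C,p)$ in the slice the \emph{sheet} of $p$. The stabilizer $G$ of $y$ acts freely on $\Phi^{-1}(y)$. So near $y$ the discriminant consists of the $G$-translates of the sheets of the points of $C_\infty\cap\psi^{-1}(\psi(p))$.

If $\psi(p)\in O$, then $G=G_g$ acts by $(u,v,t)\mapsto(u,v,\zeta t)$, where $u,v$ are any local coordinates on $O$. Over the slice $\Phi$ is an unfolding of $\psi$ with parameter $t$. At a fold the sheet is a graph $u=\phi(v,t)$, for suitable $u,v$.

If $f_3^0(p)=0$, take $u=y_2-\mathrm{const}$ and $v=y_3$. Then $G=G_{g_3}$ acts by $(u,v,t)\mapsto(u,\zeta^{d_3}v,\zeta t)$. By Lemma \ref{axis}, $v$ and $t$ are coordinates on $C$. So $\Phi$ has a fold, and the sheet is a graph $u=\phi(v,t)$ with $\phi_v(0)\ne0$.

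\begin{lem}\label{lower}
For generic $F$:
\begin{enumerate}
\item $n_0$ has finitely many zeros on $C_\infty$, and none of them is a cusp of $\psi$, a point of a double fold of $\psi$, or a zero of some $f_i^0$,
\item if $g\ge2$, then $\phi_{tt}(0)\ne0$ at the zeros of $n_0$,
\item if $g_i\ge2$, then at the zeros of $f_i^0$ the quadratic part of $\phi$ does not vanish on the kernel of its linear part.
\end{enumerate}
\end{lem}

\begin{proof}
The curve $C_\infty$, the mapping $\psi$ and the non-zero vector $(n_1,n_2,n_3)$ depend only on $F^0$. Adding $tq$ to $\tilde f_i$, where $q$ is a form of degree $d_i-1$, changes $n_0$ by $-n_iq$. This gives (1). Adding $t^2q$ to $\tilde f_i$ does not change $\nn$ along $C_\infty$, and it changes the $2$-jet of $\phi$ by a non-zero multiple of $n_iq(p)t^2$. This gives (2). It also gives (3), say for $i=3$: we have $n_2\neq0$ because the sheet is a graph, and $t\ne0$ on the kernel because $\phi_v(0)\ne0$.
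\end{proof}

\section{Threefolds: the discriminant}\label{s6}

Let $h$ be the hyperplane class and define classes $c_j$ of codimension $j$ on $\overline X$ by
$$1+c_1+c_2+c_3=\frac{(1+h)(1+d_1h)(1+d_2h)(1+d_3h)}{c(T\overline X)}.$$
We identify top-dimensional classes with their degrees. For $X=\C^3$ we have $c(T\overline X)=(1+h)^4$ and $h^3=1$. Put
\begin{gather*}
s=c_1h^2,\qquad e=d_1d_2d_3\,s,\qquad\gamma=g-1,\\
\Sigma=\sum_{i=1}^3d_i\bigl[(g_i-g)(g_i-2g)+(g_i'-1)(g_i'-2)\bigr].
\end{gather*}

Let $-\xi$ be the class of the kernel of $d\Phi$ on $C$. Then $c_1(\mathcal N)=c_1-\xi$. The surface $C$ is the zero locus in $\PP(\mathcal T)$ of the restriction of $d\Phi$ to the tautological line bundle, so the push-forward of $\xi^j$ to $\overline X$ is $c_{j+1}$. In particular $\deg C=s$.

The cuspidal curve $K\subset C$ is the zero divisor of the intrinsic second derivative along the kernel. The swallowtails are the zeros of the third derivative on $K$, and by Section \ref{s5} there are none at infinity. Hence on $C$
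\begin{equation}\label{K}
K=c_1+\xi,\qquad \#A_3=K(c_1+2\xi).
\end{equation}

Let $\delta$ be a reduced equation of the discriminant of $\Phi$. It is weighted homogeneous of degree $e$. Indeed, by Lemma \ref{axis} it contains a pure power of $y_3$. The exponent is the number of points of $C\cap\{\tilde f_1=at^{d_1},\ \tilde f_2=bt^{d_2}\}$ for generic $a,b$, which is $d_1d_2s$.

Let $\Gamma\subset C$ be the closure of the curve of critical points of $F$ which share their value with another critical point. Its normalization $\tilde\Gamma$ has an involution exchanging the two points. As $\Phi$ is finite, the involution lifts to the cone. So on $\tilde\Gamma$ we have two covectors $\nn,\nn'$, and the Hessian of $\delta$ has the form $d^2\delta=\theta\,\nn\,\nn'$. The coefficient $\theta$ is a holomorphic section of a line bundle on $\tilde\Gamma$ of degree
\begin{equation}\label{deg}
\bigl(eh-2(c_1-\xi)\bigr)\Gamma .
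\end{equation}
Locally $\delta$ is the product of the equations $\delta_j$ of the branches of the discriminant. On a curve where $\delta_1=\delta_2=0$ we have
\begin{equation}\label{order}
\ord\theta=\ord d\delta_1+\ord d\delta_2+\sum_{j>2}\ord\delta_j .
\end{equation}
For $p\in C_\infty$ let $\alpha_p=(\Gamma\cdot C_\infty)_p$, and let $\omega_p$ be the sum of the orders of $\theta$ on the branches of $\Gamma$ at $p$.

\begin{lem}\label{infty}
Let $F$ be generic and $p\in C_\infty$. Then
$$\omega_p-2\gamma\alpha_p=\begin{cases}
-2\gamma\,\ord_p(n_0|_{C_\infty})&\text{if }\psi(p)\in O,\\
(g_i-g)(g_i-2g)+(g'_i-1)(g'_i-2)&\text{if }f_i^0(p)=0.\end{cases}$$
The curve $K$ meets $C_\infty$ transversally, at the cusps of $\psi$, and there $(\Gamma\cdot K)_p=\gamma$.
\end{lem}

\begin{proof}
We restrict the equations of the other branches to the sheet of $p$. After removing powers of $t$ we get equations of $\Gamma$. They are reduced because $F$ is locally stable. There are four cases.

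(a) \emph{A single fold over $O$.} We may write $\phi=a(v)t+b(v)t^2+\dots$, where $a$ has order $j=\ord_p(n_0|_{C_\infty})$. For $\zeta\in G_g\setminus\{1\}$,
$$\phi(v,\zeta t)-\phi(v,t)=(\zeta-1)\,t\,\bigl(a(v)+(\zeta+1)b(v)t+\dots\bigr).$$
The last factor defines a curve $\Gamma_\zeta$ with $\Gamma_\zeta\cdot C_\infty=j$. If $j>0$, two such factors differ by $t$ times a unit, by Lemma \ref{lower}(2). So $\Gamma_\zeta\cdot\Gamma_{\zeta'}=j$. Thus $\alpha_p=\gamma j$, and \eqref{order} gives $\omega_p=2\gamma(\gamma-1)j$.

(b) \emph{A double fold.} Choose $u,v$ so that the discriminant of $\psi$ is $uv=0$. The $2g$ branches are $u=\zeta t(a+\dots)$ and $v=\zeta t(a'+\dots)$, and $aa'\ne0$ by Lemma \ref{lower}(1). So $\Gamma$ has $g$ branches at $p$, each with parameter $t$. On each of them the remaining $2g-2$ equations have order one. Thus $\alpha_p=g$ and $\omega_p=2\gamma g$.

(c) \emph{A cusp.} An unfolding of a cusp is trivial. So the slice has coordinates $(U,V,t)$ in which $C$ is mapped by $(z,t)\mapsto(z^2,z^3,t)$, and $K=\{z=0\}$. We have $\zeta^*U=U+tA_\zeta$ and $\zeta^*V=V+tB_\zeta$, with $B_\zeta(0)=(\zeta-1)b$. Here $b\ne0$, because $dV$ is proportional to $\nn$ at $p$ and $n_0(p)\neq0$. Give $z$ and $t$ the weights $1$ and $3$. Then
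$$(z^3+tB_\zeta)^2-(z^2+tA_\zeta)^3=(\zeta-1)b\,t\,\bigl(2z^3+(\zeta-1)bt+\text{higher weight}\bigr).$$
We get $\gamma$ branches of $\Gamma$ with parameter $z$. Each meets $C_\infty$ with multiplicity $3$ and $K$ with multiplicity $1$. On each of them both differentials in \eqref{order} have order $3$, and the remaining $g-2$ equations have order $6$. Thus $\alpha_p=3\gamma$ and $\omega_p=6\gamma^2$.

(d) \emph{A zero of $f_3^0$.} For $\zeta\in G_{g_3}\setminus\{1\}$ put $\phi_\zeta=\phi(\zeta^{d_3}v,\zeta t)-\phi(v,t)$. Its linear part is $(\zeta^{d_3}-1)\phi_v(0)v+(\zeta-1)\phi_t(0)t$, and $\phi_v(0)\phi_t(0)\ne0$. If $\zeta\in G_g$, then $\phi_\zeta$ is $t$ times a unit. Each of the other $g_3-g$ values gives a smooth branch of $\Gamma$ transversal to $C_\infty$. So $\alpha_p=g_3-g$.

Let $\zeta\notin G_g$ and $\zeta'\ne1,\zeta$. The function $\phi_{\zeta'}$ has order one on $\{\phi_\zeta=0\}$ unless the two linear parts are proportional. They are proportional exactly when some affine map of $\C$ sends $1,\zeta,\zeta'$ to their $d_3$-th powers. Such a map is non-constant, so it preserves the unit circle (this observation is also used in \cite{esv,evy}). As it fixes $1$, it is the identity. So proportionality means that $\zeta,\zeta'\in G_{g'_3}$.

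In that case $\phi_\zeta/(\zeta-1)=\phi^{(1)}+(\zeta+1)\phi^{(2)}+\dots$, where $\phi^{(k)}$ is the part of $\phi$ of degree $k$, and likewise for $\zeta'$. By Lemma \ref{lower}(3) the order is $2$. Therefore $\omega_p=(g_3-g)(g_3-2)+(g_3'-1)(g_3'-2)$.
\end{proof}

\begin{theo}\label{three}
Let $X$ be a smooth affine threefold whose closure is smooth and transversal to the hyperplane at infinity, for example $X=\C^3$. For all $d_1,d_2,d_3\ge1$ a generic mapping $F\colon X\to\C^3$ has
\begin{align*}
\#A_3={}&c_1^3+3c_1c_2+2c_3,\\
\#A_2A_1={}&(e-2\gamma)\,h(c_1^2+c_2)-6(c_1^3+2c_1c_2+c_3),\\
\#A_1^3={}&\frac s6\bigl[(e-\gamma)(e-2\gamma)-2\gamma-\Sigma\bigr]-(e-2\gamma)\,h(2c_1^2+c_2)\\
&+\frac43\,(5c_1^3+7c_1c_2+3c_3).
\end{align*}
\end{theo}

\begin{proof}
The first formula follows from \eqref{K}. Along $C$ the covector $d\delta$ is a multiple of $\nn$, so it is a section of $\mathcal N^{-1}\otimes\OO(e)$. It vanishes to order $1$ on $\Gamma$, to order $3$ on $K$, and by case (a) above to order $\gamma$ on $C_\infty$. It has no other zeros. Hence
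$$\Gamma=(e-\gamma)h-4c_1-2\xi .$$

The affine contributions to $\Gamma\cdot K$ and to the zeros of $\theta$ can be read from the normal forms. A triple fold gives six points of $\tilde\Gamma$, at each of which $\theta$ has order $1$. A cusp-fold gives one transversal point of $\Gamma\cap K$, and two points of $\tilde\Gamma$ at which $\theta$ has order $3$.

For the swallowtail $(a,b,z)\mapsto(a,b,z^4+az^2+bz)$ the surface $C$ has coordinates $a,z$, with $K=\{a=-6z^2\}$ and $\Gamma=\{a=-2z^2\}$. So $\Gamma\cdot K=2$. If $z$ has weight $1$, the local equation of the discriminant has weight $12$ and $\nn,\nn'$ have weight $4$. So $\theta$ has order $4$.

The coefficient $n_0$ is a section of $\mathcal N\otimes\OO(-1)$, and $f_i^0$ has $d_is$ zeros on $C_\infty$. Thus Lemma \ref{infty} and \eqref{deg} give the following equalities on $C$:
\begin{align*}
\Gamma K={}&\#A_2A_1+2\,\#A_3+\gamma\,hK,\\
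(eh-2c_1+2\xi)\Gamma={}&6\,\#A_1^3+6\,\#A_2A_1+4\,\#A_3\\
&+2\gamma\,h\Gamma-2\gamma\,h(c_1-\xi-h)+s\Sigma .
\end{align*}
Solving them we find
\begin{align*}
\#A_2A_1={}&(e-2\gamma)h(c_1+\xi)-6(c_1+\xi)^2,\\
6\,\#A_1^3={}&s\bigl[(e-\gamma)(e-2\gamma)-2\gamma-\Sigma\bigr]-6(e-2\gamma)h(2c_1+\xi)\\
&+40c_1^2+56c_1\xi+24\xi^2 .
\end{align*}
It remains to push these classes forward to $\overline X$.
\end{proof}

\begin{re}
Let $X=\C^3$. Setting $\gamma=\Sigma=0$ gives the formulas of \cite{fjr2}. Their formula for cusp-folds thus holds exactly when $g=1$. If $g=1$, their formula for triple folds holds exactly when all $g_i\le2$. For $d=(2,2,2)$ the three numbers are $23$, $48$ and $28$. For $d=(3,3,1)$ they are $56$, $216$ and $120$, whereas omitting $\Sigma$ would give $368/3$ triple folds.
\end{re}

\begin{re}
The number of triple folds for $X=\C^3$ is not a polynomial in the $d_i$, the $g_i$ and $g$. Take $d=(3a,3b,c)$ with $\gcd(a,b)=\gcd(3ab,c)=1$. Then $g=g_1=g_2=1$ and $g_3=3$, but $\Sigma=4c$ for $c\equiv1$ and $\Sigma=2c$ for $c\equiv2\pmod3$. Both sets of triples are Zariski dense in $\C^3$, and on them $\#A_1^3$ is given by different polynomials.
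\end{re}

\end{document}
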